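# Shrinking rates of horizontal gaps from finiteness of volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaika and Fairchild found an integral test for the rate at which the gap between saddle connection directions around the horizontal shrinks on a generic translation surface. We give a short elementary proof. The difficult half, divergence, follows from two lemmas of flat geometry and the fact that disjoint sets in a finite measure space have summable measures. No mixing, ergodicity or correlation estimate is used. In a separate final section we extend the test to every ergodic $\mathrm{SL}_2(\mathbb R)$-invariant probability measure not supported on a closed orbit, answering a question of Chaika and Fairchild.

## 1. Introduction

Let $\mathcal H$ be a connected component of a stratum of translation surfaces of genus $g\ge2$. Let $\mathcal H_1$ be its unit-area locus and $\mu$ the Masur–Smillie–Veech probability measure on $\mathcal H_1$.

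For $\omega\in\mathcal H$, let $\Theta_\omega(R)\subset[-\pi,\pi)$ be the finite set of directions of oriented saddle connections of length at most $R$. The *horizontal gap* is
$$\zeta_\omega(R)=\min\{\phi\in\Theta_\omega(R):\phi\ge0\}-\max\{\phi\in\Theta_\omega(R):\phi<0\}.$$
We put $\zeta_\omega(R)=\infty$ when $\Theta_\omega(R)$ is empty. Thus $\zeta_\omega$ is positive, nonincreasing, and infinite for small $R$.

**Theorem 1** (Chaika–Fairchild [CF, Theorem 1.1]). *Let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing.*

1. *If $\int_1^\infty \frac{dt}{t\psi(t)^2}<\infty$, then $\liminf_{R\to\infty}\psi(R)R^2\zeta_\omega(R)=\infty$ for $\mu$-almost every $\omega$.*
2. *If $\int_1^\infty \frac{dt}{t\psi(t)^2}=\infty$, then $\liminf_{R\to\infty}\psi(R)R^2\zeta_\omega(R)=0$ for $\mu$-almost every $\omega$.*

### Previous work

The distribution of all the gaps was studied by Athreya and Chaika [AC], and recently by Fu and Sanchez [FS]. For the single gap in Theorem 1, the only proof I know of is the original one.

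In that proof, part (1) is a short consequence of a volume bound of Masur and Smillie [MS]. Nearly all the work is in part (2), which uses:

- exponential mixing of the Teichmüller flow [AGY], with Lipschitz approximations of the targets, to control correlations at distant times;
- the height functions and circle-average estimates of [EMa, A, D1] to control correlations at nearby times;
- a converse to the Borel–Cantelli lemma designed to combine these two estimates;
- explicit surfaces in each component of each stratum [KZ];
- ergodicity, to pass from positive to full measure.

### What is new

We prove part (2) with none of these ingredients. Apart from period coordinates, the only input is that the Masur–Veech measure is finite and invariant. Part (1) is proved as in [CF], except that no auxiliary function $\psi_0$ is needed. The complete proof occupies Sections 2–5.

The idea is as follows. If the conclusion of (2) fails, there is a set $B$ of positive measure on which the gap is never small. Up to constants, this property depends only on the *imaginary* parts of the periods. We can therefore impose a condition on the *real* parts: that two saddle connections are within $\varepsilon_k\asymp1/\psi(b^k)$ of being vertical, where $b>1$ is fixed. This leaves a subset of $B$ of measure $\gtrsim\varepsilon_k^2$. The Teichmüller flow turns these two saddle connections into a small horizontal gap, so the subset cannot return to $B$ within $k$ steps. Finiteness of the measure then forces $\sum\varepsilon_k^2<\infty$.

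The last step is the disjointness argument behind Kac's return-time formula [K], and is modelled on the last-exit decomposition for transient Markov chains. The product structure given by real and imaginary parts goes back to Masur and Veech [M, V]. Lower bounds on measure obtained by varying two independent saddle connections appear in [AC, CF].

Chaika and Fairchild ask in their introduction whether Theorem 1 extends to other orbit closures. Section 6 shows that it does.

**Theorem 2.** *Theorem 1 holds for every ergodic $\mathrm{SL}_2(\mathbb R)$-invariant probability measure $\mu$ on $\mathcal H_1$ that is not supported on a single closed orbit.*

The exception is necessary, since (2) fails for lattice surfaces [AC]. Theorem 2 relies on deep published results, but Section 6 plays no part in the proof of Theorem 1.

## 2. Background

**Period coordinates.** Take a surface in $\mathcal H$, with underlying surface $S$ and set of zeros $\Sigma$, and triangulate it by saddle connections. Put
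$$V=H^1(S,\Sigma;\mathbb R),\qquad d=\dim V=2g+|\Sigma|-1.$$
For $x,y\in V$ near the real and imaginary parts of its cohomology class, let $\omega(x,y)$ be the surface obtained by giving each edge $e$ the holonomy $x(e)+iy(e)$. These maps are the orbifold charts of $\mathcal H$. A saddle connection $\gamma$ persists under small changes of $(x,y)$, with holonomy $x(\gamma)+iy(\gamma)$.

A *box* is a product $X\times Y$ of closed balls in $V$, contained in such a chart, on which all triangles remain nondegenerate and positively oriented. Countably many boxes cover $\mathcal H$.

**The measure.** Let $\nu$ be the measure on $\mathcal H$ given by Lebesgue measure in these charts. A chart is a quotient by a finite group, so the $\nu$-measure of the image of a Borel subset of a given box is comparable to the Lebesgue measure of that subset. By definition, $\mu(E)$ is proportional to $\nu\{r\omega:\omega\in E,\ 0<r\le1\}$. Both measures are $\mathrm{SL}_2(\mathbb R)$-invariant. By Masur and Veech [M, V],
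$$\nu\{\omega:\operatorname{area}(\omega)\le A\}<\infty\quad\text{for every }A>0. \tag{2.1}$$

For part (1) only, we use the bound of Masur and Smillie [MS, proof of Theorem 10.3]:
$$\mu\{\omega:\omega\text{ has two non-parallel saddle connections of length}<\delta\}=O(\delta^4). \tag{2.2}$$

**The integral.** Cutting $[1,\infty)$ at the powers of $b$ and using monotonicity gives, for every $b>1$,
$$\int_1^\infty\frac{dt}{t\psi(t)^2}<\infty\iff\sum_{k\ge0}\psi(b^k)^{-2}<\infty. \tag{2.3}$$

## 3. Two geometric lemmas

The first lemma says that, up to constants, the gap does not depend on the real parts of the periods.

**Lemma 3.** *For every box $X\times Y$ there is $K\ge1$ such that*
$$\zeta_{\omega(x',y)}(KR)\le K\,\zeta_{\omega(x,y)}(R)\qquad\text{for all }x,x'\in X,\ y\in Y,\ R>0.$$

*Proof.* We start with an observation valid on any translation surface.

> $(*)$ Let $p$ be a polygonal path of length $\ell>0$ that meets $\Sigma$ exactly at its endpoints. If all its directions lie in a closed interval $I$ of length less than $\pi$, then some saddle connection of length at most $\ell$ has direction in $I$.

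Suppose not. Take the ray of length $\ell$ that starts along $p$, and turn it about its initial point through the directions in $I$. It never meets $\Sigma$ after leaving that point. So it sweeps out a map, locally a translation, from the sector $D=\{re^{i\theta}:0<r\le\ell,\ \theta\in I\}$ into $S\setminus\Sigma$. Now draw $p$ in the plane, starting at $0$. After leaving $0$ this path stays in $D$, because the cone over $I$ is convex. Its image in $S$ has the same first segment and the same velocity as $p$, so it is $p$. Hence $p$ ends outside $\Sigma$, a contradiction. This proves $(*)$.

Let $f:\omega(x,y)\to\omega(x',y)$ be the homeomorphism that is affine on each triangle. Its derivatives have the form $\left(\begin{smallmatrix}\alpha&\beta\\0&1\end{smallmatrix}\right)$ with $\alpha>0$, and they lie in a compact set of such matrices depending only on the box. Each acts on directions as an increasing diffeomorphism of $[-\pi,\pi]$ fixing $0$. By compactness there is $K\ge1$ such that each multiplies lengths by at most $K$ and sends a direction $\theta$ into
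$$J_\theta=\begin{cases}[0,K\theta]\cap[0,\pi)&\text{if }\theta\ge0,\\ [K\theta,0)\cap[-\pi,0)&\text{if }\theta<0.\end{cases}$$

So $f$ maps a saddle connection of length at most $R$ and direction $\theta$ to a polygonal path of length at most $KR$ whose finitely many directions lie in $J_\theta$. By $(*)$, the surface $\omega(x',y)$ has a saddle connection of length at most $KR$ with direction in $J_\theta$. Apply this to the two saddle connections that define $\zeta_{\omega(x,y)}(R)$. If that gap is infinite, there is nothing to prove. ∎

**Lemma 4.** *If $x\in H^1(S,\Sigma;\mathbb Q)$, then $\omega=\omega(x,y)$ has two vertical saddle connections that are linearly independent in $H_1(S,\Sigma;\mathbb R)$.*

*Proof.* Choose an integer $q\ge1$ with $qx$ integral. Integrating $q\operatorname{Re}\omega$ gives a map $S\to\mathbb R/\mathbb Z$ that is constant on vertical lines and is a submersion off $\Sigma$. Its fibres are finite graphs, so every vertical line is closed or is a saddle connection. The vertical saddle connections therefore cut $S$ into cylinders, say $m$ of them.

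A zero of order $k$ emits $k+1$ upward rays, so there are $2g-2+|\Sigma|=d-1$ upward saddle connections. Each lies on the left boundary of exactly one cylinder and on the right boundary of exactly one. Hence $m\le d-1$. If equality held, every boundary would be a single saddle connection, and the cylinders would be glued end to end into a torus. Since $g\ge2$, we get $m\le d-2$.

Add one saddle connection crossing each cylinder. Together with the vertical ones, these cut $S$ into discs, so together they span $H_1(S,\Sigma;\mathbb R)$. The vertical ones therefore span a subspace of dimension at least $d-m\ge2$. ∎

## 4. The divergence case

Assume that $\liminf_{R\to\infty}\psi(R)R^2\zeta_\omega(R)>0$ on a set of positive $\mu$-measure. We show that the integral converges.

Extend $\psi$ to $(0,1)$ by the value $\psi(1)$. For $C\ge1$, call $\omega\in\mathcal H$ *$C$-sparse* if
$$C R^2\,\psi(CR)\,\zeta_\omega(R)\ge1\qquad\text{for all }R>0.$$
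This is a Borel condition, and it weakens as $C$ increases.

**Step 1: a product set of sparse surfaces.** If the lower limit is positive for $\omega$, then $\omega$ is $C$-sparse for some $C$, because $\zeta_\omega$ is positive, nonincreasing, and infinite near $0$. Since $\zeta_{r\omega}(R)=\zeta_\omega(R/r)$, the surface $r\omega$ is then $C/r^2$-sparse for $0<r\le1$.

Hence, for some $C$ and some box $X\times Y$, the $C$-sparse surfaces in the box have positive Lebesgue measure. By Fubini's theorem there is $x'\in X$ such that
$$Y_0=\{y\in Y:\omega(x',y)\text{ is }C\text{-sparse}\}$$
has positive measure. For every $x\in X$ and $y\in Y_0$, Lemma 3 gives
$$\zeta_{\omega(x,y)}(R)\ge\frac{\zeta_{\omega(x',y)}(KR)}{K}\ge\frac1{CK^3R^2\,\psi(CKR)}.$$
Keeping $Y_0$ and replacing $C$ by $CK^3$, we obtain:

> **(a)** $Y_0$ has positive measure, and every surface in $B=\{\omega(x,y):x\in X,\ y\in Y_0\}$ is $C$-sparse.

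**Step 2: two vertical saddle connections.** Choose a rational point $x_0$ in the interior of $X$ and a density point $y_0$ of $Y_0$. Lemma 4 gives independent vertical saddle connections $\gamma_1,\gamma_2$ on $\omega(x_0,y_0)$. Orient $\gamma_1$ upward and $\gamma_2$ downward. Replace $X$ by a small ball centred at $x_0$, and intersect $Y_0$ with a small ball centred at $y_0$. Then (a) still holds for the smaller set $B$, and for some $L>0$:

> **(b)** For all $(x,y)\in X\times Y_0$, both $\gamma_1$ and $\gamma_2$ are saddle connections on $\omega(x,y)$, with $0<y(\gamma_1)\le L$ and $-L\le y(\gamma_2)<0$. The linear functionals $x\mapsto x(\gamma_1)$ and $x\mapsto x(\gamma_2)$ are independent and vanish at the centre of $X$.

**Step 3: disjointness.** By (a) and (b), there is $c>0$ such that for all small $\varepsilon>0$ the set
$$G(\varepsilon)=\{\omega(x,y):x\in X,\ y\in Y_0,\ \ x(\gamma_1),x(\gamma_2)\in[\varepsilon,2\varepsilon]\}\subset B$$
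satisfies
$$\nu(G(\varepsilon))\ge c\,\varepsilon^2. \tag{4.1}$$

By compactness of the box, there are $A,\rho>0$ such that every surface in $B$ has area at most $A$ and has no saddle connection shorter than $\rho$. Choose $b>1$ with $3L/b<\rho$. Choose $\sigma>0$ so small that (4.1) holds for $\varepsilon\le\sigma$ and
$$3C\sigma\le1,\qquad 18CL\sigma<1.$$
For $k\ge0$ put
$$\varepsilon_k=\frac{\sigma}{\psi(b^k)}\le\sigma,\qquad G_k=G(\varepsilon_k),\qquad a=\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix}.$$

**Claim.** *If $1\le n\le k$, then $a^nG_k\cap B=\emptyset$.*

Suppose $\omega$ lies in both sets. Put $u=b^n\varepsilon_k$ and $v=Lb^{-n}$. Since $\omega\in a^nG_k$, it has two saddle connections with holonomies in
$$[u,2u]\times(0,v]\qquad\text{and}\qquad[u,2u]\times[-v,0).$$
Their lengths are at most $2u+v$. Since $\omega\in B$, we have $2u+v\ge\rho>3v$, so $v<u$. Both therefore have length at most $R=3u$, and
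$$\zeta_\omega(R)\le 2v/u.$$
Moreover $CR=3Cb^n\varepsilon_k\le b^k$ and $uv=L\varepsilon_k$. Hence
$$CR^2\,\psi(CR)\,\zeta_\omega(R)\le18\,C\,uv\,\psi(b^k)=18\,CL\sigma<1.$$
This contradicts the $C$-sparseness of $\omega$ and proves the claim.

For $0\le j<k$ we have $G_j\subset B$, so the claim with $n=k-j$ gives $a^kG_k\cap a^jG_j=\emptyset$. Thus the sets $a^kG_k$ are pairwise disjoint. Since $a$ preserves both area and $\nu$, (4.1) and (2.1) give
$$c\,\sigma^2\sum_{k\ge0}\psi(b^k)^{-2}\le\sum_{k\ge0}\nu(a^kG_k)\le\nu\{\operatorname{area}\le A\}<\infty.$$
By (2.3) the integral converges. This proves Theorem 1(2). ∎

## 5. The convergence case

Assume that the integral converges, and fix an integer $N\ge1$. Let $E_k$ be the set of $\omega\in\mathcal H_1$ such that $\psi(R)R^2\zeta_\omega(R)\le N$ for some $R\in[2^k,2^{k+1}]$.

For large $k$, such a gap lies in $(0,\pi)$, so the two saddle connections defining it are not parallel. Their holonomies $z$ satisfy
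$$|\operatorname{Re}z|\le2^{k+1},\qquad|\operatorname{Im}z|\le R\,\zeta_\omega(R)\le\frac{N}{2^k\psi(2^k)}.$$
A diagonal matrix in $\mathrm{SL}_2(\mathbb R)$, independent of $\omega$, maps this rectangle to the square $[-\delta_k,\delta_k]^2$, where $\delta_k^2=2N/\psi(2^k)$. It makes both saddle connections shorter than $2\delta_k$. By invariance of $\mu$ and (2.2),
$$\mu(E_k)=O\big(N^2\psi(2^k)^{-2}\big).$$
This is summable by (2.3). By the Borel–Cantelli lemma, $\liminf_{R\to\infty}\psi(R)R^2\zeta_\omega(R)\ge N$ almost everywhere. Since $N$ is arbitrary, part (1) follows, and the proof of Theorem 1 is complete. ∎

## 6. Other invariant measures

Now let $\mu$ be as in Theorem 2, and put $\mathcal M=\mathbb R_{>0}\cdot\operatorname{supp}\mu$. We use four known results.

- **Eskin–Mirzakhani** [EMi, Theorem 1.4]. In small period charts, the closed set $\mathcal M$ is a finite union of *branches* $W\oplus iW$, where $W\subset V$ is a real subspace. The measure $\mu$ is obtained by coning, as in Section 2, from an invariant measure $\nu$ that is a Lebesgue measure on each branch. In particular (2.1) holds. Since $\mu$ is not supported on a closed orbit, $\dim W\ge3$.
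- **Dozier** [D2, Theorem 1.1]. The bound (2.2) holds for $\mu$.
- **Smillie–Weiss** [SW]. Every horocycle orbit closure contains a surface that is a union of horizontal cylinders and their boundaries.
- **The Mautner phenomenon.** The positive diagonal subgroup acts ergodically in every ergodic probability-preserving action of $\mathrm{SL}_2(\mathbb R)$.

The next lemma replaces Lemma 4. It uses cylinder twists, in the spirit of Wright [W].

**Lemma 5.** *Some surface on some branch $W\oplus iW$ of $\mathcal M$ has two vertical saddle connections that are independent as functionals on $W$.*

*Proof.* By [SW] and a rotation, $\mathcal M$ contains a surface $\omega(x,y)$ that decomposes into vertical cylinders. Take a branch $W\oplus iW$ through it. Let $T\subset W$ be the subspace vanishing on all vertical saddle connections, so that $x\in T$. If $T$ has codimension at least $2$ in $W$, we are done. Otherwise $\dim T\ge2$, and we choose $w\in T\setminus\mathbb Rx$.

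Choose one saddle connection crossing each cylinder. Together with the vertical ones, these span $H_1(S,\Sigma;\mathbb R)$. Since $w\notin\mathbb Rx$, two of the crossing ones satisfy
$$\frac{w(\gamma_1)}{x(\gamma_1)}\ne\frac{w(\gamma_2)}{x(\gamma_2)}. \tag{6.1}$$
In particular, $\gamma_1$ and $\gamma_2$ are independent on $W$.

For $t\in\mathbb R$, shear the cylinder crossed by $\gamma$ vertically by $t\,w(\gamma)/x(\gamma)$, for each crossing saddle connection $\gamma$. The resulting surface $\omega_t$ has class $x+i(y+tw)$. The set of $t$ for which $\mathcal M$ contains a neighbourhood of $\omega_t$ in $W\oplus iW$ is open and contains $0$. It is also closed, because $\mathcal M$ is closed and is locally a finite union of subspaces. So it is all of $\mathbb R$.

On $\omega_t$, each $\gamma_j$ is still a saddle connection, with slope $(y(\gamma_j)+tw(\gamma_j))/x(\gamma_j)$. By (6.1), the two slopes agree for some $t$. Rotate that surface to make both saddle connections vertical. ∎

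*Proof of Theorem 2.* Part (1) is proved as in Section 5, using Dozier's bound.

For part (2), suppose that the lower limit is positive on a set of positive measure. For each positive diagonal matrix $h$ there is $K\ge1$ with $\zeta_{h\omega}(KR)\le K\zeta_\omega(R)$ for all $\omega$ and $R$. So, by the computation in Step 1, the property of being $C$-sparse for some $C$ is invariant under these matrices, including scalings. By ergodicity it holds $\mu$-almost everywhere, and hence $\nu$-almost everywhere.

Take a product of closed balls $X\times Y\subset W\times W$, centred at the surface of Lemma 5 and contained in a box. Orient the two saddle connections upward and downward, and take the balls small enough that (b) holds on all of $X\times Y$. Fubini's theorem and Lemma 3 give $C$ and $Y_0\subset Y$ satisfying (a), exactly as in Step 1, now for Lebesgue measure on $W$. Step 3 uses only (a), (b), the local Lebesgue form of $\nu$, its invariance, and (2.1). It applies unchanged and shows that the integral converges. ∎

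## References

[A] J. S. Athreya, *Quantitative recurrence and large deviations for Teichmüller geodesic flow*, Geom. Dedicata 119 (2006), 121–140.

[AC] J. S. Athreya and J. Chaika, *The distribution of gaps for saddle connection directions*, Geom. Funct. Anal. 22 (2012), 1491–1516.

[AGY] A. Avila, S. Gouëzel and J.-C. Yoccoz, *Exponential mixing for the Teichmüller flow*, Publ. Math. IHÉS 104 (2006), 143–211.

[CF] J. Chaika and S. Fairchild, *Shrinking rates of horizontal gaps for generic translation surfaces*, Geom. Dedicata (2024); arXiv:2207.03836.

[D1] B. Dozier, *Equidistribution of saddle connections on translation surfaces*, J. Mod. Dyn. 14 (2019), 87–120.

[D2] B. Dozier, *Measure bound for translation surfaces with short saddle connections*, Geom. Funct. Anal. 33 (2023); arXiv:2002.10026.

[EMa] A. Eskin and H. Masur, *Asymptotic formulas on flat surfaces*, Ergodic Theory Dynam. Systems 21 (2001), 443–478.

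[EMi] A. Eskin and M. Mirzakhani, *Invariant and stationary measures for the $\mathrm{SL}(2,\mathbb R)$ action on moduli space*, Publ. Math. IHÉS 127 (2018), 95–324.

[FS] K. Fu and A. Sanchez, *Point processes and gap statistics for translation surfaces*, arXiv:2610.17277.

[K] M. Kac, *On the notion of recurrence in discrete stochastic processes*, Bull. Amer. Math. Soc. 53 (1947), 1002–1010.

[KZ] M. Kontsevich and A. Zorich, *Connected components of the moduli spaces of Abelian differentials with prescribed singularities*, Invent. Math. 153 (2003), 631–678.

[M] H. Masur, *Interval exchange transformations and measured foliations*, Ann. of Math. 115 (1982), 169–200.

[MS] H. Masur and J. Smillie, *Hausdorff dimension of sets of nonergodic measured foliations*, Ann. of Math. 134 (1991), 455–543.

[SW] J. Smillie and B. Weiss, *Minimal sets for flows on moduli space*, Israel J. Math. 142 (2004), 249–260.

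[V] W. A. Veech, *Gauss measures for transformations on the space of interval exchange maps*, Ann. of Math. 115 (1982), 201–242.

[W] A. Wright, *Cylinder deformations in orbit closures of translation surfaces*, Geom. Topol. 19 (2015), 413–438.
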